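# Reconstruction of Latent Dynamics in Intermittent Chaos: SVD-Triggered Burst Suppression at Arbitrary Control Latency

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the prevention of on-off bursts in two coupled phase-locked loops (PLLs) with delay, when only a noisy phase difference is measured and the control acts with latency $\ell$. Hikihara and Saburi recently gave numerical evidence that the singular value decomposition (SVD) of a Hankel matrix provides a precursor suitable for event-driven control. We construct an SVD-triggered controller that provably prevents every burst, for any latency, provided the noise bound $\varepsilon$ is small enough. The main tool is an embedding theorem: after a small probing pulse, the phase difference determines the hidden mean phase with Hölder exponent arbitrarily close to one. At the parameters of Hikihara and Saburi, the largest latency that non-invasive control can tolerate is of order $\ln(1/\varepsilon)$, and our controller attains this order. At fixed latency it achieves synchronization error $O(\varepsilon)$ with mean power $O(\varepsilon^2)$, and both orders are optimal. By contrast, every design that treats the chaotic drive merely as a bounded coefficient fails for $\ell\ge2.55$, and triggered Pyragas feedback can fail at zero latency.

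## 1. Introduction

Coupled chaotic oscillators near the loss of transverse stability alternate between laminar phases and desynchronization bursts [2, 3]. Such bursts have been suppressed by small occasional perturbations, guided by the dynamics near the invariant manifold [4], by proximity to a saddle [5], or by learned predictors [6, 7].

Hikihara and Saburi [1] considered two delayed PLLs and monitored the effective dimension of a Hankel matrix formed from their phase difference. Their indicator gave advance warning in 90% of 200 trials, with a mean lead of about 3.6 time units over a Fourier indicator. They used it to switch Pyragas feedback [8], and concluded from simulations that the precursor offsets latency and saves energy. This leaves open whether all bursts can be prevented, how much latency can be tolerated, and how much energy is necessary.

Rigorous event-triggered designs exist for delay systems [9]. Long latencies can be compensated by prediction, given either the state [10] or an output from which the state can be recovered, as in [11] and in recent work on retarded systems [12]. Neither is available here. On the synchronization manifold the measured signal vanishes, whatever the mean phase does, although the mean phase is what drives the bursts. Alternating observation with stabilization is a known remedy for loss of observability in finite dimensions [13–15], and we adopt that idea. To use it for a hidden delay system we need a quantitative reconstruction estimate that is uniform over all trajectories. Generic embedding theorems [16, 17] do not give one for this observable.

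We prove such an estimate (Theorem 2) and derive from it the main result, burst suppression at arbitrary latency (Theorem 3). We also guarantee the lead-time of the alarm (Theorem 1) and prove the corresponding limits on latency and energy (Corollary 1, Theorems 4 and 5). All results are analytical.

## 2. System Model and Methodology

### 2.1 Coupled Phase-Locked Loops with Noise and Latency

Let $U=(\theta_1+\theta_2)/2$ and $V=(\theta_1-\theta_2)/2$, where $\theta_1,\theta_2$ are the phase errors of the two loops. Write $f_\tau(t)=f(t-\tau)$. With disturbances added, the model of [1] is

$$
\begin{aligned}
\dot U&=\delta-\sin U_\tau\cos V_\tau+w_U,\\
\dot V&=-g\sin2V-\cos U_\tau\sin V_\tau+u+w_V,
\end{aligned}
\qquad y=V+w_y. \tag{1}
$$

The functions $w_U,w_V,w_y$ are measurable, bounded in modulus by $\varepsilon$, and otherwise arbitrary. A *burst* occurs when $|V|$ reaches a level $b$. Throughout, $0<\delta\le1$, $0<g<1/2$, $\tau>0$ and $0<b<\pi/4$.

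A *controller with latency $\ell$* produces a locally bounded measurable input $u(t)$ from the record of $y$ up to time $t-\ell$. It is *non-invasive* if $u(t)=0$ whenever that record contains only zeros.

Put $a=2g\cos2b$. On $[-b,b]$ the slope of $g\sin2V$ lies in $[a,2g]$. Define $\lambda,\nu>0$ by

$$
\lambda+a=e^{-\lambda\tau},\qquad \nu=e^{-\nu\tau}. \tag{2}
$$

The *reference parameters* are those of [1], listed in Table 1. For them, (1) has a saddle at $U_*=5\pi/6$, $V=0$. With $\beta=-\cos U_*=\sqrt3/2$, its transverse growth rate $\lambda_s$ solves $\lambda_s+2g=\beta e^{-\lambda_s\tau}$.

**Table 1.** Reference parameters and derived rates.

| Symbol | Meaning | Value |
|---|---|---|
| $\delta,\ g,\ \tau$ | Detuning, coupling, loop delay | $0.5,\ 0.2125,\ 5$ |
| $b$ | Burst level | $0.02$ |
| $\lambda$ | Bound on transverse growth | $<0.1212$ |
| $\nu$ | Bound on growth of prediction errors | $<0.2654$ |
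| $\lambda_s$ | Transverse growth at the saddle | in $(0.1,\ 0.1001)$ |

Differential inequalities are understood almost everywhere. We use the standard comparison principle behind Halanay's inequality [18]. Suppose $\dot x\le c_1(t)x+c_2(t)x_\tau+f$ with $c_2\ge0$, and $X$ satisfies the reverse inequality. If $x\le X$ on the initial interval of length $\tau$, then $x\le X$ afterwards. This follows by applying an integrating factor on successive intervals of length $\tau$.

**Lemma 1.** If $|V|\le P$ on $[t_0-\tau,t_0]$, then for as long as $u=0$ and $|V|\le b$,

$$
|V(t)|\le\Big(P+\frac{\varepsilon}{1-a}\Big)e^{\lambda(t-t_0+\tau)}.
$$

*Proof.* The function $x=|V|+\varepsilon/(1-a)$ satisfies $\dot x\le-ax+x_\tau$. By (2), the stated bound solves the corresponding equation, and it dominates $x$ initially. ∎

### 2.2 Hankel Matrix and SVD-Based Alarm

At each sampling time $t\in h\mathbb Z$, form the $M\times N$ Hankel matrix

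$$
H_{ij}(t)=y\big(t-(M+N-i-j)h\big).
$$

As in [1], $D_{\rm SVD}$ is the number of singular values above a cutoff. We take the cutoff $v\sqrt{MN}$, where $v>0$ is a design threshold. The *alarm is on* when $D_{\rm SVD}\ge1$, that is, when $\sigma_1(H)>v\sqrt{MN}$.

Fix a positive integer $p\le\min(M,N)$ and assume that $d=ph$ satisfies $(1+2g)d<1$. Set

$$
\Delta=(M+N)h,\qquad \chi=\frac{\sqrt{MN}}p,\qquad P=\frac{\chi v+(1+d)\varepsilon}{1-(1+2g)d}. \tag{3}
$$

A solution is *laminar* at a sampling time $t$ if (1) holds with $u=0$ on $[t-\Delta,t]$ and $|V|\le v/2$ on $[t-\Delta-\tau,t]$. No restriction is placed on the state of $U$.

**Lemma 2.** (a) If the alarm is on at time $t$, then $|V|>v-\varepsilon$ somewhere in $[t-\Delta,t]$.

(b) If $V$ has Lipschitz constant $L>0$ on $[t-\Delta,t]$ and $|V(t)|\ge\chi v+\varepsilon+dL$, then the alarm is on at the last sampling time not after $t$.

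*Proof.* Part (a) follows from $\sigma_1\le\sqrt{MN}\max|H_{ij}|$.

For (b), let $\bar y$ be the mean of the lower right $p\times p$ block. Its entries were sampled in $[t-\Delta,t]$, and their mean age at time $t$ is less than $(p-1)h+h=d$. Hence $|\bar y|>|V(t)|-dL-\varepsilon\ge\chi v$. Testing $H$ on the normalized indicator vectors of this block gives $\sigma_1\ge p|\bar y|>v\sqrt{MN}$. ∎

## 3. Geometric Analysis of Burst Precursors

### 3.1 Guaranteed Lead-Time

For $v\ge\varepsilon$, Lemma 2(a) excludes alarms during exact synchronization. Conversely, no burst is missed.

**Theorem 1.** Let $u=0$ and $P<b$. Suppose that $|V|<P$ on $[-\Delta-\tau,0]$ and that the next burst occurs at time $t_b$. Then the first alarm time $t_a\ge0$ exists, $|V|\le P$ up to $t_a$, and

$$
t_b-t_a\ \ge\ \frac1\lambda\ln\frac{b}{P+\varepsilon/(1-a)}-\tau. \tag{4}
$$

At the reference parameters, for $0<\varepsilon<b$, no causal detector that is silent on the zero record can guarantee a lead-time of $10\ln(b/\varepsilon)+1$.

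*Proof.* Let $t>0$ be the first time with $|V(t)|=P$. Up to that time, $V$ has Lipschitz constant $L=(1+2g)P+\varepsilon$. By (3), $P=\chi v+\varepsilon+dL$, so Lemma 2(b) gives $t_a\le t$. Lemma 1, applied from time $t$, yields (4).

Appendix A constructs an undisturbed, uncontrolled solution with $V\to0$ as $t\to-\infty$. It satisfies $|V|\le\varepsilon$ up to a time $t_\varepsilon$ and bursts before $t_\varepsilon+10\ln(b/\varepsilon)+1$. With $w_y=-V$, the record is zero up to $t_\varepsilon$. ∎

For example, take the reference parameters, $h=0.01$, $M=N=p=10$ and $v=\varepsilon$. Then the lead-time is at least $8.25\ln\big(b/(4.2\varepsilon)\big)-5$, whose leading coefficient is within a factor $1.22$ of the best possible. The bound exceeds $7.8$, $26.8$ and $45.8$ for $\varepsilon=10^{-3}$, $10^{-4}$ and $10^{-5}$.

These times are measured to the burst itself, whereas [1] measures them to a Fourier indicator. The theorem does not assert that every alarm would be followed by a burst.

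### 3.2 Reconstruction of the Latent Phase

To act on an early warning after a long latency, the controller must predict the coefficient $\cos U_\tau$. Without noise, and where $\sin V_\tau\ne0$, (1) gives

$$
\cos U_\tau=\frac{u-\dot V-g\sin2V}{\sin V_\tau},\qquad
2\delta\sin U_\tau\cos V_\tau=\delta^2+(1-\cos^2U_\tau)\cos^2V_\tau-\dot U^2 .
$$

Since $|\dot U|=|\frac{d}{dt}\arccos(\cos U)|$ almost everywhere, these identities determine $U$ modulo $2\pi$. The detuning is essential, because for $\delta=0$ the phases $U$ and $-U$ give the same output. The next theorem is a stable version that requires no differentiation of the data.

**Theorem 2.** Let $n\ge1$ be an integer, $T=(4n+2)\tau$ and $\alpha=1-(2/3)^n$. Let $(U,V)$ and $(\tilde U,\tilde V)$ be continuous on $[0,T]$ and solve (1) on $[\tau,T]$, with the same input and with possibly different disturbances bounded by $\varepsilon$. If

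$$
0<A\le V\le b,\qquad |V-\tilde V|\le2\varepsilon\qquad\text{on }[0,T],
$$

then

$$
|e^{iU}-e^{i\tilde U}|\le C_*(\varepsilon/A)^\alpha\qquad\text{on }[T-\tau,T],
$$

where $C_*\ge1$ depends only on $\delta,g,\tau$.

*Proof.* In this proof, constants depend only on $\delta,g,\tau$. Put $\rho=\varepsilon/A\ge\varepsilon$. We may assume $0<\rho\le\delta/16$: larger values are covered by enlarging $C_*$, and the case $\varepsilon=0$ follows by letting $\varepsilon\downarrow0$. Define

$$
z=U-\tilde U,\qquad m=\tfrac12(U+\tilde U),\qquad \phi=|e^{iU}-e^{i\tilde U}|=2|\sin(z/2)|.
$$

Then $|\cos U-\cos\tilde U|=|\sin m|\,\phi$ and $\frac12|\sin U+\sin\tilde U|\le|\sin m|$. The first equation of (1) gives, on $[\tau,T]$,

$$
|\dot\phi|\le|\dot z|\le\phi_\tau+4\varepsilon,\qquad |\dot m|\le3,\qquad \dot m\ge\delta-|\sin m_\tau|-2\varepsilon. \tag{5}
$$

*Step 1: information in the output.* Let $I\subset[0,T-\tau]$ be a closed interval of length $0<|I|\le\tau$. Subtract the equations for $V$ and $\tilde V$ and integrate over $I+\tau$. The input cancels, and

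$$
\Big|\int_I(\cos U-\cos\tilde U)\sin V\,dt\Big|\le4\varepsilon+(4g+4)\tau\varepsilon .
$$

Since $\sin V\ge A/2$, the mean value theorem for integrals gives a point of $I$ at which

$$
|\sin m|\,\phi\le C\rho/|I|. \tag{6}
$$

*Step 2: the factor $\sin m$ cannot stay small on two intervals one delay apart.* Let $0<r\le r_0=\min(\tau,\delta/24)$ and $3\tau\le t\le T-\tau$. By (5), $m$ varies by at most $\delta/8$ on each of $J=[t-r,t]$ and $J-\tau$.

If $|\sin m(t-\tau)|\ge\delta/4$, then $|\sin m|\ge\delta/8$ on $J-\tau$.

Otherwise $|\sin m|\le3\delta/8$ on $J-\tau$, so (5) gives $\dot m\ge\delta/2$ on $J$. Thus $m$ increases by at least $\delta r/6$ across the middle third of $J$. Suppose both outer thirds contained points where $\operatorname{dist}(m,\pi\mathbb Z)<\delta r/12$. The two values of $m$ would be near the same multiple of $\pi$ and would differ by less than $\delta r/6$, which is impossible. Hence $|\sin m|\ge\delta r/24$ on one outer third.

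In either case, (6) gives a point of $J\cup(J-\tau)$ at which $\phi\le C\rho/r^2$.

*Step 3: improvement of a bound.* Suppose $\phi\le E$ on $[S,T-\tau]$, where $S\ge0$ and $E\ge\rho$. By (5), $\phi$ has Lipschitz constant $5E$ on $[S+\tau,T-\tau]$. Apply Step 2 with $r=r_0(\rho/E)^{1/3}$. For $S+3\tau\le t\le T-\tau$ we obtain

$$
\min\{\phi(t),\phi(t-\tau)\}\le C\rho/r^2+5rE\le G:=C'\rho^{1/3}E^{2/3}. \tag{7}
$$

Now let $S+4\tau\le t\le T-\tau$ and suppose $\phi(t)>G$. Then $\phi(t-\tau)\le G$, so there is a last time $t'\in[t-\tau,t)$ with $\phi(t')\le G$. On $(t',t]$, (7) forces $\phi_\tau\le G$. By (5), $\phi(t)\le G+\tau(G+4\varepsilon)$. Consequently, for some $C_1\ge1$,

$$
\phi\le C_1\rho^{1/3}E^{2/3}\qquad\text{on }[S+4\tau,T-\tau].
$$

*Step 4: iteration.* Start from $S=0$, $E_0=2$, and set $E_{j+1}=C_1\rho^{1/3}E_j^{2/3}$. All $E_j\ge\rho$. After $n$ steps,

$$
\phi\le E_n\le2C_1^3\rho^\alpha\qquad\text{on }[T-2\tau,T-\tau].
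$$

Finally, (5) gives $\phi\le E_n+\tau(E_n+4\varepsilon)$ on $[T-\tau,T]$. ∎

## 4. Proposed Event-Driven Control

### 4.1 Probing, Prediction and Correction

Fix $n$, with $T$ and $\alpha$ as in Theorem 2. Define $\mu>0$ and $Q$ by

$$
\mu e^{\mu\tau}=8,\qquad Q=\Big(P+\frac\varepsilon{1-a}\Big)e^{\lambda(\ell+\tau)}.
$$

The controller is armed at time $0$. An alarm at time $t_a$ disarms it and starts an *episode*, with

$$
t_1=t_a+\ell,\qquad t_2=t_1+1+T,\qquad t_3=t_2+\ell,\qquad t_4=t_3+1+\tau.
$$

1. **Probing.** On $[t_1,t_2]$, apply $u=6Qe^{\mu(t-t_1)}$.

2. **Reconstruction.** Select any solution $(\tilde U,\tilde V)$ of (1) on $[t_1+1,t_2]$ with this input, with disturbances bounded by $\varepsilon$, and with $|\tilde V-y|\le\varepsilon$. One exists, because the true solution qualifies. This is set-membership estimation [19].

3. **Prediction.** Continue $(\tilde U,\tilde V)$ over $[t_2,t_3]$ with zero input and zero disturbances.

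4. **Correction.** Let $\tilde V$ go linearly to zero on $[t_3,t_3+1]$ and vanish afterwards. Continue $\tilde U$ by its undisturbed equation. On $[t_3,t_4]$, apply
$$
u=\dot{\tilde V}+g\sin2\tilde V+\cos\tilde U_\tau\sin\tilde V_\tau. \tag{8}
$$

At all other times $u=0$. The controller is rearmed at the first sampling time $t_5\ge t_4+\Delta$.

The probe is determined at $t_a$ and the correction at $t_2$, so the latency is respected. The controller is non-invasive. The right side of (8) vanishes after $t_4$, so $(\tilde U,\tilde V)$ solves the undisturbed system with the applied input on all of $[t_2,t_5]$.

### 4.2 Determination of the Threshold

The threshold must be high enough for the probe to dominate the noise, and low enough to leave room for growth during the two waiting periods.

**Theorem 3 (main result).** Let $\kappa>\nu+\lambda$. There exist $n$ and $C_0$, depending only on $\kappa,\delta,g,\tau,b$ and the Hankel parameters $M,N,p,h$, with the following property. Let $\ell\ge0$, $\varepsilon\ge0$ and $v>0$ satisfy

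$$
C_0\,\varepsilon e^{\kappa\ell}\ \le\ v\ \le\ C_0^{-1}b\,e^{-2\lambda\ell}. \tag{9}
$$

Then, for all disturbances and every solution that is laminar at time $0$:

1. No burst occurs, and $|V(t)|,\ |u(t)|<C_0ve^{2\lambda\ell}$ for all $t\ge0$.
2. Every episode ends in a laminar state and uses the actuator for at most $T+\tau+2$ time units.
3. If $\varepsilon>0$, the next alarm comes at least $\frac1{2\lambda}\ln(ve^{-\kappa\ell}/\varepsilon)-C_0$ after $t_4$. If $\varepsilon=0$, there is at most one episode, and $V\equiv0$ after it.

*Proof.* Choose $n$ so large that $\alpha\ge1/2$ and

$$
\nu+(2-\alpha)\lambda\le\alpha\kappa. \tag{10}
$$

Below, $C$ denotes constants independent of $C_0,\ell,\varepsilon,v$ and the solution. We take $C_0\ge2$, so that $\varepsilon\le v/2$ and $v\le Q\le Cve^{\lambda\ell}$.

Steps 1–3 bound $|V|$ and $|\tilde V|$ by $Cve^{2\lambda\ell}$ for as long as they remain at most $b$. For large $C_0$, (9) makes this bound less than $b$. By continuity, the bounds then hold throughout. It suffices to treat one episode and show that it ends in a laminar state.

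*Step 1: detection.* By the first part of the proof of Theorem 1, $|V|\le P$ until the alarm, and for all time if there is none. Lemma 1 then gives $|V|\le Q$ up to $t_1$.

*Step 2: probing.* Write $s=t-t_1$. During the probe,

$$
\tfrac{d}{dt}|V|\le|V_\tau|+7Qe^{\mu s}.
$$

The function $Qe^{\mu(s+\tau)}$ solves the corresponding equation and dominates $|V|$ initially. Hence $|V|\le CQ$ and $|V_\tau|\le Qe^{\mu s}$ on $[t_1,t_2]$.

We can therefore write $\dot V=-k(t)V+f(t)$, with $0\le k\le1$ and $f\ge5Qe^{\mu s}-\varepsilon\ge4Q$. Variation of constants gives

$$
V\ge-Q+4Q(1-e^{-s})\ge Q\qquad\text{on }[t_1+1,t_2].
$$

On this window $|V-\tilde V|\le2\varepsilon$, so Theorem 2 applies with $A=Q$. Put $\eta=C_*(\varepsilon/Q)^\alpha$. Then $\varepsilon\le Q\eta\le\eta$, and $\eta<1$ for large $C_0$. After adding a constant multiple of $2\pi$ to $\tilde U$, the errors $z=U-\tilde U$ and $q=V-\tilde V$ satisfy

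$$
|z|\le2\eta,\qquad |q|\le2\varepsilon\qquad\text{on }[t_2-\tau,t_2]. \tag{11}
$$

*Step 3: amplitude.* By Lemma 1, $|V|,|\tilde V|\le B$ on $[t_2-\tau,t_3]$, where $B=CQe^{\lambda\ell}\ge Q$. By construction $|\tilde V|\le B$ afterwards, and (8) gives $|u|\le3B$. The interval $[t_3,t_5]$ has length at most $1+\tau+\Delta+h$, and on it $\frac d{dt}|V|\le|V_\tau|+4B$. Thus $|V|$ and $|u|$ are at most $CB\le Cve^{2\lambda\ell}$ during the whole episode.

*Step 4: prediction error.* Let $D_\pm=\sin(U_\tau\pm V_\tau)-\sin(\tilde U_\tau\pm\tilde V_\tau)$. On $[t_2,t_5]$,

$$
\tfrac d{dt}|z|\le\tfrac12|D_++D_-|+\varepsilon,\qquad
\tfrac d{dt}|q|\le-a|q|+\tfrac12|D_+-D_-|+\varepsilon .
$$

Moreover,

$$
\tfrac12|D_++D_-|+\tfrac12|D_+-D_-|=\max|D_\pm|\le|z_\tau|+|q_\tau|.
$$

So $x=|z|+|q|+2\varepsilon$ satisfies $\dot x\le x_\tau$. By (2) and (11), $|z(t)|\le6\eta e^{\nu(t-t_2+\tau)}$ on $[t_2-\tau,t_5]$.

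The phase error enters the equation for $q$ only multiplied by the small amplitude $\tilde V_\tau$. Indeed,

$$
\tfrac12|D_+-D_-|=|\cos U_\tau\sin V_\tau-\cos\tilde U_\tau\sin\tilde V_\tau|\le|q_\tau|+B|z_\tau|.
$$

Since $\varepsilon\le B\eta$, it follows that

$$
\tfrac d{dt}|q|\le-a|q|+|q_\tau|+7B\eta e^{\nu(t-t_2)}.
$$

By (2), $(7B\eta/a)e^{\nu(t-t_2+\tau)}$ is a supersolution, and by (11) it dominates $|q|$ initially.

*Step 5: return to the laminar state.* On $[t_4-\tau,t_5]$ we have $\tilde V=0$. Step 4 and (10) therefore give

$$
|V|\le CB\eta e^{\nu\ell}\le Cv^{1-\alpha}\varepsilon^\alpha e^{(\nu+(2-\alpha)\lambda)\ell}\le Cv\Big(\frac{\varepsilon e^{\kappa\ell}}v\Big)^{\alpha}. \tag{12}
$$

By (9), this is at most $CC_0^{-\alpha}v\le v/2$ for large $C_0$. The solution is thus laminar at $t_5$. Every episode lasts longer than $T$, so induction proves assertions 1 and 2.

By Lemma 2(a), a further alarm requires $|V|>v/2$ at some time after $t_4$. Lemma 1 and (12) show that this takes at least $(\alpha/\lambda)\ln(ve^{-\kappa\ell}/\varepsilon)-C$. If $\varepsilon=0$, then $V=0$ on $[t_4-\tau,t_4]$ by (12), and hence at all later times. ∎

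## 5. Performance Evaluation

In this section the parameters are those of Table 1.

### 5.1 Suppression Efficacy and Latency Limits

Let $\ell_{\max}(\varepsilon)$ be the supremum of the latencies at which some non-invasive controller prevents all bursts, for all disturbances and all laminar initial states with sufficiently small $|V|$.

**Corollary 1.** There is a constant $C$ such that, for all small $\varepsilon>0$,

$$
1.58\ln(b/\varepsilon)-C\ \le\ \ell_{\max}(\varepsilon)\ \le\ 10\ln(b/\varepsilon)+1 .
$$

*Proof.* Take $\kappa=0.388$, so that $\kappa+2\lambda<0.6304<1/1.58$. Condition (9) can be met whenever $C_0^2\varepsilon e^{(\kappa+2\lambda)\ell}\le b$, which gives the lower bound.

For the upper bound, use the solution of Appendix A, started arbitrarily far in the past, with $w_y=-V$ up to $t_\varepsilon$. A non-invasive controller applies no input before $t_\varepsilon+\ell$. If $\ell\ge10\ln(b/\varepsilon)+1$, the burst has occurred by then. ∎

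Synchronization criteria based on Lipschitz or sector bounds use only $|\cos U_\tau|\le1$. They therefore apply equally to

$$
\dot V=-g\sin2V+c(t)\sin V_\tau+u,\qquad |c(t)|\le1. \tag{13}
$$

No design of this kind can give Theorem 3, even with exact measurements.

**Theorem 4.** Let $\ell\ge2.55$. For every controller with latency $\ell$ and every continuous initial history with $0<V<b$, some measurable $c$ with $|c|\le1$ produces a burst in (13).

*Proof.* Suppose that no $c$ does. Put $s=0.85$, $x=2-\sqrt2$ and $\psi(r)=1-x\max(0,r-s)/s$. Then $\psi>0$ on $[0,2s]$. Since $x(2-x/2)=1$,

$$
\int_{\max(0,r-s)}^{2s}\psi(t)\,dt=\frac sx\,\psi(r),\qquad0\le r\le2s. \tag{14}
$$

For $j\ge0$, let $T_j=j(\tau+s)$ and

$$
F_j=\int_0^{2s}e^{2gr}\psi(r)\,|V(T_j-\tau+r)|\,dr .
$$

Given the solution up to $T_j$, consider the two continuations $V^\pm$ with $c=\pm\operatorname{sign}V_\tau$ on $[T_j,T_j+2s]$ and $c=0$ on $(T_j+2s,T_{j+1})$. Since $3s\le\ell$, they receive the same input on $[T_j,T_j+3s]$. Since $2s\le\tau$, they have the same delayed term wherever $c\ne0$. The slope of $g\sin2V$ is at most $2g$, so for $0\le t\le3s$,

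$$
(V^+-V^-)(T_j+t)\ge2\,\frac{\sin b}b\int_0^{\min(t,2s)}e^{-2g(t-r)}|V(T_j-\tau+r)|\,dr .
$$

Replace $t$ by $s+t$, multiply by $e^{2gt}\psi(t)$ and integrate over $[0,2s]$. By (14),

$$
F_{j+1}^++F_{j+1}^-\ge2\,\frac{\sin b}b\,\frac{se^{-2gs}}x\,F_j\ge2.02\,F_j,
$$

because $se^{-2gs}>0.592$, $x<0.586$ and $\sin b/b>0.9999$. One of the two signs thus gives $F_{j+1}\ge1.01F_j$. As $F_0>0$, repeating this choice makes $F_j$ unbounded, contradicting $|V|<b$. ∎

We next turn to zero latency, the setting of the control law in [1].

**Proposition 1.** (a) Let $\varepsilon\ge10^{-4}$ and $u=-k(t)(V-V_\tau)$, where $0\le k(t)\le K$ is generated by any triggering rule and $K$ is any finite gain. From every history with $U\equiv U_*$ and $0<V<b$, some admissible disturbance produces a burst.

(b) Let $h=0.01$, $M=N=p=10$ and $0<v=\varepsilon\le0.004$. Apply $u=-1.2\,y$ when the alarm was on at the latest sampling time, and $u=0$ otherwise. From a laminar state, $|V|\le4\varepsilon$ and $|u|\le6\varepsilon$ for all time.

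*Proof.* (a) Take $w_V=w_y=0$ and $w_U=-\delta(1-\cos V_\tau)$. Until a burst, $|w_U|\le\delta b^2/2=10^{-4}$ and $U\equiv U_*$. While $0<V\le b$,

$$
\dot V\ge-(2g+k)V+(\beta'+k)V_\tau,\qquad \beta'=\beta\,\frac{\sin b}{b}>2g.
$$

Choose $\gamma>0$ so small that $\gamma+2g+K(1-e^{-\gamma\tau})\le\beta'e^{-\gamma\tau}$. Then $e^{\gamma t}\min_{[-\tau,0]}V$ is a subsolution, so $V$ reaches $b$.

(b) Until $|V|$ reaches $4\varepsilon$, we have $|u|\le6\varepsilon$ and $|\dot V|\le12.7\varepsilon$. By Lemma 2(b), the feedback is active whenever $|V|\ge3.9\varepsilon$. At such times,

$$
\tfrac d{dt}|V|\le-3.9(a+1.2)\varepsilon+6.2\varepsilon<0.
$$

So $|V|$ cannot reach $4\varepsilon$. ∎

Part (a) is a switched version of the odd-number limitation of Pyragas control [20, 21]. It concerns the worst case and does not contradict the simulated trajectories of [1]. Part (b) is occasional proportional feedback in the spirit of [5], and gives an explicit remedy when there is no latency.

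### 5.2 Energy Efficiency

Let $\mathcal P=\limsup_{t\to\infty}t^{-1}\int_0^tu^2$ be the mean control power. For $\varepsilon>0$, the smallest threshold in (9), with $\kappa=0.388$, gives

$$
\sup|V|\le C\varepsilon e^{0.631\ell},\qquad \mathcal P\le C\varepsilon^2e^{1.262\ell}. \tag{15}
$$

If instead $v$ and $\ell$ are fixed, Theorem 3 bounds the long-run fraction of time with $u\ne0$ by $O(1/\ln(1/\varepsilon))$. Without noise, the total energy over infinite time is at most $Cv^2e^{4\lambda\ell}$, and can be made arbitrarily small.

The powers of $\varepsilon$ in (15), and exponential dependence on $\ell$, are unavoidable.

**Theorem 5.** Let $\ell,\varepsilon>0$. Suppose that a controller with latency $\ell$, started from $U\equiv U_*$, $V\equiv0$, keeps $|V|\le B$ for all disturbances, where $B\le\min(b,2\sqrt\varepsilon)$. Then $B\ge0.9\,\varepsilon(e^{\lambda_s\ell}-1)$, and for some disturbance

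$$
\mathcal P\ge\frac{\varepsilon^2e^{2\lambda_s\ell}}{16(1+\lambda_s\ell)}.
$$

*Proof.* Take $w_y=0$, $w_U=-\delta(1-\cos V_\tau)$ and

$$
w_V=w_0+g(\sin2V-2V)+\beta(V_\tau-\sin V_\tau),
$$

where $w_0(t)=\pm\varepsilon/2$ is chosen below. Truncate $w_U$ and $w_V$ to $[-\varepsilon,\varepsilon]$. By hypothesis $|V|\le B$, so the untruncated expressions are bounded by $B^2/4\le\varepsilon$ and $\varepsilon/2+B^3/2\le\varepsilon$. The truncation is therefore never active.

Thus $U\equiv U_*$ and $\dot V=-2gV+\beta V_\tau+u+w_0$. The unstable coordinate

$$
\xi(t)=V(t)+\beta\int_{t-\tau}^te^{\lambda_s(t-\tau-r)}V(r)\,dr
$$

satisfies $\dot\xi=\lambda_s\xi+u+w_0$ and $|\xi|\le(1+\beta\tau)B$.

We hold $w_0$ constant on successive rounds. When a round starts at time $t$, the input on $[t,t+\ell]$ is already determined. Hence

$$
\xi(t+\ell)=\xi_0+w_0(e^{\lambda_s\ell}-1)/\lambda_s,
$$

with $\xi_0$ independent of $w_0$. Choose the sign so that $w_0\xi_0\ge0$. This proves the bound on $B$, since $2\lambda_s(1+\beta\tau)<1.1$.

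Within the round, $\zeta=\xi+w_0/\lambda_s$ satisfies $\dot\zeta=\lambda_s\zeta+u$, and $|\zeta(t+\ell)|\ge Z:=\varepsilon e^{\lambda_s\ell}/(2\lambda_s)$. End the round at the first later time $t+\ell+S$ with $|\zeta|=Z/2$. From

$$
u^2=(\dot\zeta-\lambda_s\zeta)^2\ge\lambda_s^2\zeta^2-\lambda_s\tfrac d{dt}\zeta^2,
$$

the energy spent in the round is at least

$$
\tfrac14\lambda_s^2Z^2S+\tfrac34\lambda_sZ^2\ \ge\ \frac{\lambda_s^2Z^2}{4(1+\lambda_s\ell)}\,(\ell+S).
$$

Each round lasts at least $\ell$, so summation proves the claim if all rounds end. If one never ends, the same differential inequality and the boundedness of $\zeta$ give $\mathcal P\ge\lambda_s^2Z^2/4$. ∎

## 6. Conclusion

For the coupled PLLs of [1], a Hankel SVD alarm precedes every burst that grows from a laminar state. A small probe after the alarm reveals the hidden mean phase, and a predicted correction then restores synchronization. The resulting controller tolerates latency of the optimal order $\ln(1/\varepsilon)$, while designs that only bound the chaotic coefficient fail beyond a fixed latency. At fixed positive latency, its error and the power needed to maintain that error have the optimal orders in $\varepsilon$.

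Theorem 3 is a small-noise result. The constant $C_0$ produced by the proof contains $e^{\mu T}$ and is very large, so only Theorem 1 and Proposition 1(b) give guarantees at the noise levels reported in [1]. The controller also uses the model parameters and the continuous record of $y$, and we have not bounded the computational cost of reconstruction. Determining the exact coefficient of $\ln(1/\varepsilon)$ in Corollary 1 remains open.

## Appendix A. A Burst Emerging from the Saddle

We construct, at the reference parameters, a solution of (1) on $t\le0$ with zero input and disturbances such that

$$
0.024\,e^{\lambda_st}\le V(t)\le0.026\,e^{\lambda_st}. \tag{16}
$$

Work in the Banach algebra of real power series in $e^{\lambda_st}$, normed by the sum of the absolute values of the coefficients. The delay $f\mapsto f_\tau$ has norm at most one. With $U=U_*+z$, the equations become

$$
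\begin{aligned}
\dot z-\beta z_\tau&=F:=\delta(1-\cos z_\tau\cos V_\tau)+\beta(\sin z_\tau\cos V_\tau-z_\tau),\\
\dot V+2gV-\beta V_\tau&=G:=g(2V-\sin2V)+\beta(\cos z_\tau\sin V_\tau-V_\tau)+\delta\sin z_\tau\sin V_\tau .
\end{aligned}
$$

Seek $V=0.025\,e^{\lambda_st}+r$, where $z$ has only terms of degree at least 2, $r$ has only terms of degree at least 3, $\|z\|\le0.002$ and $\|r\|\le0.001$. Then $F$ and $G$ have only terms of degree at least 2 and 3, respectively. Majorizing the Taylor series gives

$$
\begin{aligned}
\|F\|&\le\delta(\cosh0.002\,\cosh0.026-1)+\beta(\sinh0.002\,\cosh0.026-0.002)<1.8\times10^{-4},\\
\|G\|&\le g(\sinh0.052-0.052)+\beta(\cosh0.002\,\sinh0.026-0.026)+\delta\sinh0.002\,\sinh0.026<4\times10^{-5}.
\end{aligned}
$$

On terms of degree $j$, the two left sides act by the multipliers $m_j=j\lambda_s-\beta e^{-j\lambda_s\tau}$ and $m_j+2g$. We have $m_1+2g=0$, $m_2<-0.1$ and $m_3>0.1$, and $m_j$ increases to infinity. The inverse operators on the two subspaces are therefore compact, with norms at most $10$ and $2$.

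Applying them to $(F,G)$ defines a continuous compact map of the prescribed closed convex set into itself. Schauder's theorem gives a fixed point. Since $m_j\sim j\lambda_s$, its series can be differentiated termwise. This proves (16).

For $0<\varepsilon<b$, define $t_\varepsilon$ by $0.026\,e^{\lambda_st_\varepsilon}=\varepsilon$. Then $0<V\le\varepsilon$ up to $t_\varepsilon$. The solution bursts no later than the time $t'<0$ given by $0.024\,e^{\lambda_st'}=b$, and

$$
t'-t_\varepsilon=\lambda_s^{-1}\big[\ln(b/\varepsilon)+\ln(13/12)\big]<10\ln(b/\varepsilon)+1 .
$$
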